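\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\tikzset{vtx/.style={circle,fill,inner sep=1.5pt}}

\title{A 10/7 Lower Bound for the Max Entropy Algorithm for TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The max entropy algorithm was the first algorithm shown to beat the factor $3/2$ for the metric TSP, and its true approximation ratio is unknown. Jin, Klein, and Williamson proved that the ratio is at least $11/8$. They later proved that it is at most $10/7$ on half-integral cycle cut instances, and asked for the gap on this class to be closed. We close it by proving a lower bound of $10/7\approx1.4286$. In our instances the Subtour LP has a unique optimum, and the bound holds even for the best Eulerian tour and the best shortcutting. For graph TSP, with ties broken adversarially as in the earlier bound, we raise $11/8$ to $25/18$, and to $53/38$ if the LP optimum need not be an extreme point.
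\end{abstract}

\section{Introduction}

An instance of the metric traveling salesman problem (TSP) is a complete graph $(V,E)$ on $n$ vertices with symmetric costs $c$ that satisfy the triangle inequality. We seek a Hamiltonian cycle of minimum cost, and write $\OPT$ for that cost. In \emph{graph TSP}, $c$ is the shortest path metric of an unweighted graph.

The $\frac32$-approximation algorithm of Christofides \cite{Chr76} and Serdyukov \cite{Ser78} takes a minimum spanning tree, adds a cheapest perfect matching on its odd degree vertices, and shortcuts an Eulerian tour of the result. Wolsey \cite{Wol80} showed that its guarantee also holds against the \emph{Subtour LP},
\[
\min\Big\{c(x)\;:\;x(\delta(v))=2\ \ \forall v\in V,\quad x(\delta(S))\ge2\ \ \forall\,\emptyset\ne S\subsetneq V,\quad 0\le x\le1\Big\}.
\]
Here $c(x)=\sum_ec_ex_e$, and $\delta(S)$ is the set of edges leaving $S$. The \emph{max entropy algorithm} \cite{AGMOS17,OSS11} replaces the minimum spanning tree by a random tree, whose distribution has maximum entropy subject to having an LP optimum as its marginals. Karlin, Klein, and Oveis Gharan \cite{KKO21,KKO22} proved that its ratio is below $\frac32$. The best upper bounds we know of are $\frac32-10^{-34}$ in general \cite{GKL24} and $1.49776$ for half-integral LP solutions \cite{KT25}.

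Two papers of Jin, Klein, and Williamson are closest to ours. In the first \cite{JKW23}, they use a variant of the $k$-donuts of Boyd and Seb\H{o} \cite{BS21} to prove a lower bound of $\frac{11}8$, already for graph TSP. The second concerns a class of LP solutions that contains these examples. Call a set $S$ \emph{tight} if $x(\delta(S))=2$. A feasible $x$ with entries in $\{0,\frac12,1\}$ is a \emph{half-integral cycle cut point} if every tight set with at least two vertices can be partitioned into two tight sets. The main theorem of \cite{JKW26} says that for such an $x$, the sampled tree and the cheapest matching together have expected cost at most $\frac{10}7c(x)$. That paper asks where between $\frac{11}8$ and $\frac{10}7$ the truth lies for this class. We show that it lies at the top.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a metric TSP instance on which the max entropy algorithm returns a tour of expected cost at least $(\frac{10}7-\epsilon)\OPT$. The Subtour LP of this instance has a unique optimum, which is a half-integral cycle cut point. The bound holds however the algorithm chooses the minimum-cost matching, the Eulerian tour, and the visit to each vertex that is kept when shortcutting.
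\end{theorem}

Together with \cite{JKW26}, this determines the ratio on the class.

\begin{cor}
On half-integral cycle cut instances, the worst-case ratio of the max entropy algorithm is exactly $\frac{10}7$, both against $\OPT$ and against the LP value.
\end{cor}

The bound of \cite{JKW23} is for a particular matching and a particular Eulerian tour, shortcut by keeping first visits. Theorem~\ref{thm:main} needs no such choices, but its instances are weighted. If we allow ourselves the same choices, we can also improve the bound for graph TSP.

\begin{theorem}\label{thm:graph}
There is an infinite family of graph TSP instances, each with an optimal extreme point $x$ of the Subtour LP, on which the max entropy algorithm, run on $x$ with suitable tie-breaking, returns a tour of expected cost at least $(\frac{25}{18}-o(1))\OPT$. If $x$ may be any LP optimum, then $\frac{25}{18}\approx1.3889$ can be replaced by $\frac{53}{38}\approx1.3947$.
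\end{theorem}

The idea behind Theorem~\ref{thm:main} is to build a large gadget that the matching cannot distinguish from a single edge. We start with $2m$ edges of LP value $1$ and length $\ell$, and connect them into a ladder at an extra LP cost of $3m\ell$. Up to small random fluctuations, the matching must pay $\frac32m\ell$ inside the ladder, and another $\frac32m\ell$ if it passes from one end to the other. So the ladder acts as a fixed charge together with one edge of length $\frac32m\ell$, which is $\frac34$ of the total length we started with. We then use ladders as the edges of larger ladders, and repeat. For each unit of initial length, the fixed charges add up to $\frac34+(\frac34)^2+\cdots=3$, and the LP cost adds up to $1+2\cdot3=7$.

As in \cite{JKW23,JKW26}, we analyze the algorithm with exact marginals. Our description of the tree distribution follows those papers. The use of independent parities along a long chain comes from the $k$-donut analysis. We chose the edge lengths so that the parity correction of \cite{JKW26}, which uses each edge $\frac37x_e$ times in expectation, is asymptotically optimal. Theorem~\ref{thm:main} thus does for that analysis what the example of Cornu\'ejols and Nemhauser \cite{CN78} does for the Christofides--Serdyukov bound.

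\section{Twisted Ladders and Cables}

We describe an LP solution by its support graph. A \emph{1-edge} has value $1$ and a \emph{half-edge} has value $\frac12$.

\begin{defn}[Twisted Ladder]
The \emph{twisted ladder} with $m$ squares has vertices $r_i,b_i$ for $1\le i\le2m$, and two \emph{terminals} $s=r_0=b_0$ and $t=r_{2m+1}=b_{2m+1}$. For $0\le i\le2m$ it has a \emph{pair} of half-edges $P_i=\{r_ir_{i+1},\,b_ib_{i+1}\}$, the first red and the second blue. For each odd $i$ it has two 1-edges $r_ib_{i+1}$ and $b_ir_{i+1}$, called \emph{diagonals}.
\end{defn}

See Figure~\ref{fig:ladder}. \emph{Layer} $i$ is the set $\{r_i,b_i\}$, and \emph{gap} $i$ is the set of edges between layers $i$ and $i+1$. For odd $i<2m$, layers $i$ and $i+1$ form a \emph{square}, and the gap between them is a 4-cycle.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.35cm]
\node[vtx,label=above:$s$] (s) at (0,.5) {};
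\node[vtx,label=above:$t$] (t) at (7,.5) {};
\foreach \i in {1,...,6}{
  \node[vtx,label=above:$r_{\i}$] (r\i) at (\i,1) {};
  \node[vtx,label=below:$b_{\i}$] (b\i) at (\i,0) {};}
\draw[dashed,red] (s)--(r1)--(r2)--(r3)--(r4)--(r5)--(r6)--(t);
\draw[dashed,blue] (s)--(b1)--(b2)--(b3)--(b4)--(b5)--(b6)--(t);
\draw (r1)--(b2) (b1)--(r2) (r3)--(b4) (b3)--(r4) (r5)--(b6) (b5)--(r6);
\draw (-.6,.5)--(s) (t)--(7.6,.5);
\end{tikzpicture}
\caption{A twisted ladder with three squares. Half-edges are dashed and 1-edges are solid. Each terminal will be attached to the rest of the graph by a 1-edge.}\label{fig:ladder}
\end{figure}

Fix $m\ge3$ and put $\ell_h=(3m/2)^h$.

\begin{defn}[Cables and Links]
A \emph{link of level $0$} is a 1-edge of length $1$. For $h\ge1$, a \emph{cable of level $h$} is a twisted ladder with $m$ squares in which every diagonal is replaced by a link of level $h-1$. The half-edges of this ladder have length $2\ell_{h-1}$ if they join two different squares, and length $\ell_{h-1}$ otherwise. A \emph{link of level $h$} between vertices $u$ and $v$ is a cable of level $h$ together with two \emph{attaching} 1-edges $us$ and $tv$ of length $0$.
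\end{defn}

For $h\ge1$, let $G_{h,m}$ consist of $m$ cables of level $h$ in a ring, with the terminal $t$ of each joined to the terminal $s$ of the next by a 1-edge of length $0$. Each of these cables forms a link with its two ring edges. Let $x$ be the vector of edge values, and let $c$ be the shortest path distance in $G_{h,m}$. Some distances are zero; the perturbation in Section~\ref{sec:shortcut} makes them positive. Throughout, we write
\[
\theta=(3/4)^h,\qquad W_h=(2m)^h(7-6\theta).
\]

\begin{lemma}\label{lem:cost}
We have $c(x)=mW_h$, and $G_{h,m}$ has a Hamiltonian cycle of this cost. Moreover, there are weights $y_S\ge0$ on tight sets such that $2\sum_Sy_S=c(x)$ and $c_{uv}\ge\sum_{S:\,uv\in\delta(S)}y_S$ for all vertices $u,v$.
\end{lemma}
\begin{proof}
Consider a square in the ladder of a cable of level $j$. Let $A$ and $B$ be the vertex sets of its two links, including their endpoints. The sets $A$, $B$ and $A\cup B$ are each left by four half-edges. If $j\ge2$, give these three sets weight $\ell_{j-1}/2$. If $j=1$, give weight $\frac12$ to $A\cup B$ and to each of its four vertices.

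The length of every edge $e$ of $G_{h,m}$ now equals $\sum_{S:\,e\in\delta(S)}y_S$. A path from $u$ to $v$ crosses every cut separating them, which proves the inequality. In particular, the cost of an edge of $G_{h,m}$ equals its length, and $c(x)=\sum_Sy_Sx(\delta(S))=2\sum_Sy_S$.

The half-edges of the ladder of a level $j$ cable contribute $3m\ell_{j-1}=2\ell_j$ to $c(x)$. A link of level $h$ contains $(2m)^{h-j}$ links of level $j$, so it contributes
\[
(2m)^h+\sum_{j=1}^h(2m)^{h-j}\,2\ell_j=(2m)^h\Big(1+2\sum_{j=1}^h(3/4)^j\Big)=W_h.
\]
Finally, visit every square in the order $r_i,b_{i+1},b_i,r_{i+1}$, traversing the links recursively. This gives a Hamiltonian cycle that uses all 1-edges and one edge of each pair, so it costs $c(x)$.
\end{proof}

\subsection{The Max Entropy Algorithm on Cables}

We use the version of the algorithm studied in \cite{KKO21,JKW23}. It picks a 1-edge $e^+$ and deletes it. Among the distributions on spanning trees in which every remaining edge $e$ has marginal $x_e$, it samples from the one of maximum entropy. It then puts $e^+$ back, obtaining a \emph{1-tree} $T$.\footnote{In the formulation of \cite{JKW26}, this amounts to taking one end of $e^+$ as the root and splitting off the other end first. We prove Theorem~\ref{thm:main} for every choice of $e^+$.} A vertex is \emph{odd} if it has odd degree in $T$. The algorithm finds a minimum-cost perfect matching $M$ on the odd vertices, takes an Eulerian tour of $T\uplus M$, and keeps one visit to each vertex.

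Note that $T$ contains every 1-edge. We say that $T$ is \emph{regular} on a collection of pairs if it contains exactly one edge of each pair, and these choices are uniform and independent. The following is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:ring}
The vector $x$ is a half-integral cycle cut point. For any $e^+$, there are at least $m-1$ cables of level $h$ such that $T$ is regular on the pairs, of all levels, inside them.
\end{prop}

\begin{claim}\label{claim:layers}
Suppose $T$ is regular on the pairs of a twisted ladder. Then $s$ and $t$ have degree $2$ in $T$. Every other layer is either \emph{even}, with degrees $2$ and $2$, or \emph{odd}, with degrees $3$ and $1$. These layers are odd independently, each with probability $\frac12$.
\end{claim}
\begin{proof}
Every vertex meets exactly one 1-edge, and a terminal meets exactly one chosen half-edge. Layer $i$ is odd when the edges chosen from $P_{i-1}$ and $P_i$ have the same color, and even otherwise. Given the choices in $P_0,\dots,P_{i-1}$, each case has probability $\frac12$.
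\end{proof}

We call a square \emph{even} if both of its layers are even. The number of even squares in a ladder has distribution $\mathrm{Bin}(m,\frac14)$.

\section{Analyzing the Cost of the Matching}\label{sec:analysis}

A \emph{join} is a set $J$ of support edges whose odd degree vertices are exactly the odd vertices of $T$. The minimum cost of a perfect matching on the odd vertices equals the minimum cost of a join \cite{EJ73}. For every vertex set $S$, the numbers $|J\cap\delta(S)|$ and $|T\cap\delta(S)|$ have the same parity as the number of odd vertices in $S$.

It follows that a join contains either both attaching edges of a link $L$ or neither. We put $\chi_L=1$ in the first case and $\chi_L=0$ in the second. For a link of level $0$, $\chi_L$ indicates whether its one edge is in the join. Define
\[
\alpha_0=0,\qquad \alpha_h=2m\,\alpha_{h-1}+\ell_h,\qquad\text{so that}\qquad \alpha_h=(2m)^h(3-3\theta).
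\]
The next lemma says that a link acts as a fixed charge $\alpha_h$ together with an edge of length $\ell_h$.

\begin{lemma}\label{lem:link}
Let $L$ be a link of level $h$ such that $T$ is regular on all pairs inside it. There is a random variable $Z_L\ge0$, depending only on $T$, such that $\E{Z_L}\le(2m)^h/\sqrt m$ and every join $J$ satisfies
\[
c(J\cap L)\ \ge\ \alpha_h+\chi_L\ell_h-Z_L.
\]
\end{lemma}
\begin{proof}
We use induction on $h$, with $Z_L=0$ for $h=0$. For $h\ge1$, let $N$ be the number of even squares in the ladder of $L$, and set
\[
Z_L=\sum_{L'}Z_{L'}+2\ell_{h-1}\,(N-m/4)^+,
\]
where $L'$ ranges over the $2m$ links of level $h-1$ in $L$.

View each $L'$ as a diagonal again. Let $J'$ consist of the half-edges of the ladder that lie in $J$, together with the diagonals that have $\chi_{L'}=1$. For a square $X$, let $k_X$ be the number of edges of $J'$ in the three gaps that meet $X$. An edge between two squares is counted for both, and it has length $2\ell_{h-1}$. So the induction hypothesis gives
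\begin{equation}\label{eq:step}
c(J\cap L)\ \ge\ 2m\,\alpha_{h-1}-\sum_{L'}Z_{L'}+\ell_{h-1}\sum_Xk_X.
\end{equation}

By Claim~\ref{claim:layers}, layers $0,\dots,i$ together contain an even number of odd vertices. The edges leaving this set are gap $i$ and the attaching edge at $s$. Hence the number of edges of $J'$ in every gap is congruent to $\chi_L$ modulo $2$.

\textbf{Case 1:} $\chi_L=1$. Every gap contains an edge of $J'$, so $k_X\ge3$ for all $X$. The last term of \eqref{eq:step} is at least $3m\ell_{h-1}=2\ell_h$.

\textbf{Case 2:} $\chi_L=0$. Every $k_X$ is even, and $k_X>0$ if $X$ contains an odd vertex. The last term of \eqref{eq:step} is at least $2(m-N)\ell_{h-1}=\ell_h-2\ell_{h-1}(N-m/4)$.

In both cases the required inequality follows. It remains to bound $\E{Z_L}$. Since $N\sim\mathrm{Bin}(m,\frac14)$,
\[
\E{(N-m/4)^+}=\tfrac12\E{|N-m/4|}\le\tfrac12\sqrt{3m/16}\le\sqrt m/4.
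\]
Summing over the links of all levels inside $L$, we get
\[
\E{Z_L}\le\sum_{j=1}^h(2m)^{h-j}\,\ell_{j-1}\frac{\sqrt m}2=\frac{(2m)^h}{4\sqrt m}\sum_{j=1}^h(3/4)^{j-1}\le\frac{(2m)^h}{\sqrt m}.\qedhere
\]
\end{proof}

Adding this bound over $m-1$ cables and dividing by $c(x)=mW_h$ gives the following.

\begin{lemma}\label{lem:matching}
Let $T$ be a random edge set of $G_{h,m}$ that contains all 1-edges and is regular inside $m-1$ fixed cables of level $h$. Let $M$ be a cheapest perfect matching on its odd vertices. Then
\[
\frac{\E{c(M)}}{c(x)}\ \ge\ \gamma_{h,m}:=\frac{m-1}m\cdot\frac{3-3\theta-m^{-1/2}}{7-6\theta}.
\]
\end{lemma}

Since $\gamma_{h,m}\to\frac37$ as $h,m\to\infty$, and $\E{c(T)}=c(x)$ for the max entropy 1-tree, this proves the bound $\frac{10}7$ before shortcutting.

\section{Shortcutting}\label{sec:shortcut}

We now replace each vertex by nine vertices that are very close together. The small distances will have two effects. They make the LP optimum unique, and they force each pass of the Eulerian tour through these nine vertices to contain one that cannot be skipped.

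\subsection{Clusters}

Each vertex $v$ of $G_{h,m}$ meets one 1-edge $e_0$ and two half-edges $e_1,e_2$.

\begin{defn}[Cluster]\label{def:cluster}
The \emph{cluster} $C_v$ has vertices $g_0$ and $p_i,q_i,f_i,g_i$ for $i=1,2$. Its 1-edges are $p_1p_2$ and, for $i=1,2$, the edges $q_if_i$ and $f_ig_i$. Its half-edges form the three pairs
\[
\{p_1q_1,\,p_2q_2\},\qquad\{q_1q_2,\,g_1g_2\},\qquad\{g_0g_1,\,g_0g_2\}.
\]
When $C_v$ replaces $v$, the edges $e_0,e_1,e_2$ are attached to $g_0,p_1,p_2$, respectively. We write $Q_v=\{q_1,f_1,g_1,q_2,f_2,g_2\}$.
\end{defn}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.3cm]
\foreach \n/\i in {p/1,q/2,f/3,g/4}{
  \node[vtx,label=above:$\n_1$] (\n1) at (\i,1) {};
  \node[vtx,label=below:$\n_2$] (\n2) at (\i,0) {};}
\node[vtx,label=above:$g_0$] (g0) at (5,.5) {};
\draw (p1)--(p2) (q1)--(f1)--(g1) (q2)--(f2)--(g2) (g0)--(6,.5) node[right] {$e_0$};
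\draw[dashed] (0,1) node[left] {$e_1$} --(p1)--(q1)--(q2)--(p2)--(0,0) node[left] {$e_2$};
\draw[dashed] (g1)--(g2)--(g0)--(g1);
\end{tikzpicture}
\caption{A cluster.}\label{fig:cluster}
\end{figure}

See Figure~\ref{fig:cluster}. The triangle plays the role of the triangles in the envelope gadget of \cite{JKW23}: it fixes the fractional values.

\begin{claim}\label{claim:pin}
Let $x'$ be a feasible LP solution that vanishes off the support graph, equals $1$ on all 1-edges, and makes $Q_v$ tight. Then $x'$ equals $\frac12$ on $e_1$, on $e_2$, and on all half-edges of $C_v$.
\end{claim}
\begin{proof}
The two half-edges at a vertex have total value $1$. This forces the value $\frac12$ on the triangle $g_0g_1g_2$. Since $Q_v$ is tight, the edges inside it have total value $5$, so $x'_{q_1q_2}=\frac12$. The degree constraints at $q_i$ and $p_i$ give the rest.
\end{proof}

Replace every vertex of $G_{h,m}$ by its cluster. Let $\hat x$ be the resulting vector, let $\hat n$ be the number of vertices, and let $\pi$ map each $C_v$ to $v$. The next statement is also proved in Appendix~\ref{app}.

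\begin{prop}\label{prop:cluster}
Proposition~\ref{prop:ring} holds for $\hat x$. In addition, $T$ is regular on the three pairs of any cluster that does not contain both ends of $e^+$.
\end{prop}

We now define the costs. An edge of the complete graph is \emph{external} if it joins two different clusters. It is \emph{penalized} if it joins $\{g_1,g_2\}$ to $\{p_1,p_2,q_1,q_2\}$ within one cluster. No support edge is penalized. Using brackets for indicators, set
\begin{align*}
\rho_e&=[\hat x_e>0]+[\hat x_e=1]+[e\subseteq Q_v\text{ for some }v],\\
w_e&=20+14\,[e\text{ is external}]+7\,[e\text{ is penalized}]-\rho_e,\\
\hat c_{uu'}&=c_{\pi(u)\pi(u')}+\eta\,w_{uu'},\qquad\text{where }\eta=\frac{c(x)}{34\,\hat n\,m}\text{ and }c_{vv}=0.
\end{align*}
All values of $w$ lie in $[17,34]$, so $w$ is a metric, and hence so is $\hat c$. Visiting the clusters in the order of the cycle from Lemma~\ref{lem:cost} shows that
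\begin{equation}\label{eq:opt}
\OPT(\hat c)\le(1+1/m)\,c(x).
\end{equation}

\begin{lemma}\label{lem:unique}
The point $\hat x$ is the unique optimum of the Subtour LP with costs $\hat c$.
\end{lemma}
\begin{proof}
Let $x'$ be feasible. We show that $\hat x$ minimizes each term of the objective separately. By Lemma~\ref{lem:cost}, the term coming from $c$ is at least $\sum_Sy_S\,x'(\delta(\pi^{-1}S))\ge c(x)$, and it equals $c(x)$ at $\hat x$. The total value of $x'$ is always $\hat n$. Its value on external edges is $\frac12\sum_vx'(\delta(C_v))$, which $\hat x$ minimizes because all clusters are tight. Its value on penalized edges is nonnegative, and is zero at $\hat x$.

Finally, $\hat x$ maximizes each of the three terms of $\rho(x')$. A point maximizes all three only if it vanishes off the support, equals $1$ on the 1-edges, and makes every $Q_v$ tight. By Claim~\ref{claim:pin}, the only such point is $\hat x$.
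\end{proof}

\subsection{Every Tour Is Bad}

Let $T$ be the sampled 1-tree, and let $M$ be any minimum $\hat c$-cost perfect matching on its odd vertices. Fix any Eulerian tour of $T\uplus M$, viewed cyclically. A \emph{pass} through a cluster is a maximal stretch of the tour inside it.

\begin{lemma}\label{lem:pass}
At most one edge of $M$ leaves any cluster. If a cluster does not contain both ends of $e^+$, then every pass through it contains a vertex of degree $2$ in $T\uplus M$.
\end{lemma}
\begin{proof}
Suppose $uz,u'z'\in M$, with $u,u'\in C_v$ and $z,z'\notin C_v$. Replace these edges by $uu'$ and $zz'$. The cost coming from $c$ does not increase, by the triangle inequality. The $w$-cost drops from at least $31+31$ to at most $27+34$, which contradicts the optimality of $M$. This proves the first statement.

Now assume $C_v$ does not contain both ends of $e^+$. By Proposition~\ref{prop:cluster}, the vertices $g_0,f_1,f_2$ have degree $2$ in $T$, and hence in $T\uplus M$. If there is only one pass, it contains $g_0$. Otherwise four edges of $T\uplus M$ leave $C_v$, namely $e_0,e_1,e_2\in T$ and one edge $uz\in M$ with $u\in C_v$.

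The degrees of $g_1$ and $g_2$ in $T$ add up to $3$ or $5$, so exactly one of them is odd. Call it $g$. We claim that $u=g$. If not, $g$ is matched to some $u'\in C_v$, and both $u$ and $u'$ lie in $\{p_1,p_2,q_1,q_2\}$. Replace $uz$ and $gu'$ by $gz$ and $uu'$. The cost coming from $c$ is unchanged, and the $w$-cost drops from at least $31+24$ to at most $34+20$. This is again a contradiction.

Consider the two edges by which a pass enters and leaves.
\begin{enumerate}
\item If one of them is $e_0$, the pass contains $g_0$.
\item If they are $e_1$ and $e_2$, the pass contains $p_1$ and $p_2$. One of these has degree $2$, because $T$ contains only one of $p_1q_1$ and $p_2q_2$.
\item Otherwise the pass runs between $g$ and some $p_i$. No edge of $M$ inside the cluster meets $\{g_0,g_1,g_2\}$, so the pass contains $f_1$ or $f_2$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
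Lemma~\ref{lem:unique} and Proposition~\ref{prop:cluster} give the statements about the LP. Let $\pi T$ and $\pi M$ be the images under $\pi$ of the external edges of $T$ and $M$. By Lemma~\ref{lem:pass} and parity, $\pi M$ is a perfect matching on the odd vertices of $\pi T$. The cyclic sequence of clusters visited by the Eulerian tour has $c$-cost $c(\pi T)+c(\pi M)$.

A vertex of degree $2$ is visited only once, so every shortcutting keeps that visit. By Lemma~\ref{lem:pass}, the only pass that can disappear is one of two passes through a cluster containing both ends of $e^+$. By the triangle inequality, removing it saves at most twice the $c$-cost of the cheaper of its two boundary edges. One of those edges is in $T$, so the saving is at most $4\ell_{h-1}\le2W_h=2c(x)/m$.

The final tour $H$ therefore satisfies $\hat c(H)\ge c(\pi T)+c(\pi M)-2c(x)/m$. We have $\E{c(\pi T)}=c(x)$, and Lemma~\ref{lem:matching} applies to $\pi T$ by Proposition~\ref{prop:cluster}. With \eqref{eq:opt}, we obtain
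\[
\frac{\E{\hat c(H)}}{\OPT(\hat c)}\ \ge\ \frac{1+\gamma_{h,m}-2/m}{1+1/m},
\]
which tends to $\frac{10}7$ as $h,m\to\infty$.
\end{proof}

\section{Graph TSP}\label{sec:graph}

The recursion relies on long half-edges, which we do not know how to simulate in an unweighted graph. Instead we put ladders with unit lengths on the three paths of the standard example for the integrality gap $\frac43$.

Let $k$ be large. A \emph{plain chain} is a twisted ladder with $9k$ squares whose terminal $s$ is replaced by a cluster. A \emph{pinched chain} consists of $4k$ twisted ladders with one square each, where the terminal $t$ of each is identified with the terminal $s$ of the next. We count each of these terminals as an even layer. A plain chain has $36k+O(1)$ vertices, and a pinched chain has $20k+1$.

\begin{defn}[Theta Graphs]
Take two triangles of half-edges $u_1u_2u_3$ and $v_1v_2v_3$, and three chains. Attach the two ends of the $j$th chain to $u_j$ and $v_j$ by 1-edges. In $\Theta_k$ all three chains are plain. In $\Theta'_k$ the first is plain and the other two are pinched. Every edge has length $1$.
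\end{defn}

In this section, $x$ is the vector of edge values, $c$ is the graph metric, and $e^+$ is the 1-edge at $u_3$. Appendix~\ref{app} proves the following.

\begin{prop}\label{prop:theta}
For both graphs, $x$ is a half-integral cycle cut point, and $T$ is regular on the pairs of the three chains. For $\Theta_k$, the point $x$ is an extreme point.
\end{prop}

Every feasible point costs at least $n$, and $c(x)=c(T)=n$, so $x$ is optimal. Also $\OPT\le n+O(1)$. Indeed, we can go out along the second chain and return along the third, visiting the squares as in Lemma~\ref{lem:cost}, and cover the first chain by going out on its red edges and back on its blue edges.

\subsection{The Structure of the Matching}

Call a gap \emph{connecting} if it is not the gap inside a square. As in Lemma~\ref{lem:link}, a join has the same parity in all gaps of a chain. We say that it \emph{crosses} the chain if this parity is odd. Three edges of $T$ leave $\{u_1,u_2,u_3\}$, so every join crosses at least one chain.

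Among the minimum joins, choose $J$ with the fewest edges in connecting gaps. Adding a cycle modulo $2$ turns a join into a join. Hence $J$ has at most two edges inside any square.

\paragraph{Crossed chains.} Here $J$ has exactly one edge in each gap. The edges in the connecting gaps after the first can be chosen freely. Whatever we choose, each layer of a square is left with exactly one vertex of the wrong parity, and the square contains the edge between these two vertices. So we may assume that in each connecting gap after the first, $J$ uses the same edge as $T$.

\paragraph{Uncrossed chains.} Here $J$ has zero or two edges in each gap. Call a connecting gap \emph{full} if both of its edges are in $J$.

A pinched chain has no full gap. Otherwise we could add a 4-cycle made of that gap and two edges of the adjacent square. This would empty the gap without increasing $|J|$.

In a plain chain, if a gap between two squares is full, then $J$ has no edge inside either square. Otherwise, add a 6-cycle made of the gap and two edges from each square, and then delete any 4-cycle that has appeared. The gap loses two edges and at most one square gains two, which contradicts the choice of $J$. In particular, the two layers next to such a gap are odd.

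Call a sequence of at least two consecutive squares a \emph{run} if its two outermost layers are even and all its other layers are odd. Different runs share no square. We have just shown that a maximal sequence of consecutive full gaps either includes the first or last gap of the chain, or consists of the connecting gaps inside a run.

Finally, suppose that a square has two odd layers and no adjacent full gap. Then $J$ contains a perfect matching of the square, and we may assume that this matching consists of the diagonals.

\begin{lemma}\label{lem:graphcost}
We have $\E{|J|}\ge42k-O(\sqrt k)$ in $\Theta_k$, and $\E{|J|}\ge30k-O(\sqrt k)$ in $\Theta'_k$.
\end{lemma}
\begin{proof}
Consider one chain, and let $N$ be its number of even squares.

If the chain is pinched and crossed, it contains $12k$ edges of $J$. If it is pinched and uncrossed, it contains at least $Y=2(4k-N)$ edges, and $\E Y=6k$.

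If the chain is plain and crossed, it contains at least $18k$ edges of $J$. Suppose it is plain and uncrossed, and let $R$ be its number of runs. A square that is not even either contains two edges of $J$ or is next to a full gap. A maximal sequence of $j$ consecutive full gaps contains $2j$ edges and is next to at most $j+1$ squares. There are at most $R+2$ such sequences. So the chain contains at least $Y=2(9k-N-R-2)$ edges of $J$. A run starts at a given square with probability at most $\sum_{j\ge2}4^{-j}=\frac1{12}$. Hence
\[
\E Y\ge18k\left(1-\tfrac14-\tfrac1{12}\right)-4=12k-4.
\]

In both cases, $Y$ is a function of the independent layer parities, and changing one parity changes $Y$ by at most $4$. The Efron--Stein inequality gives $\mathrm{Var}(Y)=O(k)$. So, up to an error that depends only on $T$ and has expectation $O(\sqrt k)$, a plain chain contains at least $12k$ edges of $J$, a pinched chain contains at least $6k$, and crossing a chain of either kind adds $6k$ to its bound. Since some chain is crossed, the lemma follows.
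\end{proof}

Decompose the forest $J$ into edge-disjoint paths that pair up the odd vertices, and let $M$ match the two ends of each path. Then $c(M)\le|J|$, so $M$ is a minimum-cost matching and $c(M)=|J|$.

\subsection{Bad Tours}

The \emph{type} of a square lists the parities of its left and right layers. Let $\mathcal G$ be the event that, in each chain, any $\lceil\sqrt k\rceil$ consecutive squares include one of type (odd, even) and one of type (even, odd). It fails with probability $O(k\,(3/4)^{\sqrt k})=o(1/k)$.

\begin{lemma}\label{lem:graphtour}
If $\mathcal G$ holds, then $T\uplus M$ has an Eulerian tour for which keeping only first visits saves $O(\sqrt k)$.
\end{lemma}
\begin{proof}
In each chain, mark the leftmost square of type (odd, even) after the first square, and mark the rightmost square of type (even, odd). The \emph{core} of the chain is the part strictly between the two marked squares. Only $O(\sqrt k)$ vertices lie outside the cores. All degrees in $T\uplus M$ are $2$ or $4$. Cutting an Eulerian tour at the vertices of degree $2$ divides it into \emph{segments}, and shortcutting keeps the ends of each segment.

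\textbf{Case 1: crossed chains.} From one marked square to the other, $J$ consists of paths between consecutive odd layers, with one edge in each gap. In an odd layer, the vertex of $T$-degree $3$ meets the edge of $J$ in the connecting gap, and the leaf meets the edge of $J$ inside the square. This has three consequences.
\begin{enumerate}
\item A vertex of degree $4$ in the core has two edges going left and two going right.
\item If a square has exactly one odd layer, then every edge of $T\uplus M$ that spans its inner gap has an endpoint of degree $2$.
\item Every edge of $T\uplus M$ that leaves the core ends at a vertex of degree $2$ in a marked square.
\end{enumerate}

We choose an Eulerian tour that never turns back in the core of a crossed chain. Such a tour exists by a standard argument on forbidden transitions \cite{Kot68}. Pair up the edges at every vertex, matching left edges with right edges in these cores, so that the number of resulting closed trails is as small as possible. If there were more than one trail, two of them would meet at a vertex of degree $4$. At least two pairings are allowed at that vertex, and changing the pairing would merge the two trails.

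A segment that uses an edge meeting such a core now moves monotonically through the layers. By (2) and $\mathcal G$, it spans only $O(\sqrt k)$ layers, so a detour through another chain cannot shorten it. The distance between two of its vertices is therefore the difference of their layers, and shortcutting the segment saves nothing.

\textbf{Case 2: uncrossed chains.} The two gaps that bound the core are next to even layers, so they are not full. Thus exactly two edges of $T\uplus M$ leave the core, and their outer ends have degree $2$. Start the tour outside all cores. It then goes through this core exactly once, and we may reroute it there without affecting anything else. By symmetry, assume it goes from left to right.

Cut the core at the connecting gaps that are not full. The pieces are single vertices, single squares, and runs, and the tour goes through each piece once. In a square, let $aa'$ be the half-edge in $T$ and let $dd'$ be the other half-edge, with $a$ and $d$ on the left. So $T$ contains the path $d',a,a',d$. The edge of $T$ on the left arrives at $a$ if the left layer is odd, and at $d$ otherwise; the right side is analogous. We traverse single squares as follows, with the skipped visits in brackets.
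\begin{center}
\begin{tabular}{lll}
\toprule
type&edges of $M$&order of visits\\
\midrule
(even, even)&none&$d,\ a',\ a,\ d'$\\
(odd, even)&$ad$&$a,\ d,\ a',\ [a],\ d'$\\
(even, odd)&$a'd'$&$d,\ a',\ d',\ a,\ [a']$\\
(odd, odd)&$ad',\ a'd$&$a,\ d',\ [a],\ a',\ d,\ [a']$\\
\bottomrule
\end{tabular}
\end{center}
In a piece that is a run, with squares $1,\dots,j$, the edges of $M$ are $a'_ia_{i+1}$ and $d'_id_{i+1}$ for $i<j$. We concatenate the sequences
\begin{align*}
&d_1,\ a'_1,\ a_2,\ [a'_1],\ a_1,\ d'_1,\\
&d_i,\ a'_i,\ a_{i+1},\ [a'_i],\ [a_i],\ d'_i\qquad(1<i<j),\\
&d_j,\ a'_j,\ [a_j],\ d'_j.
\end{align*}
The first visit after leaving a piece is always kept. Each single skip replaces two unit edges by an edge between distinct nonadjacent vertices, and so saves nothing. Each double skip replaces three unit edges by $a_{i+1}d'_i$. These two vertices are not adjacent and have no common neighbor, so this also saves nothing.

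All savings therefore come from edges of $T\uplus M$ with no endpoint in a core. The corresponding edges of $T$ and paths of $J$ avoid the cores, so their total cost is $O(\sqrt k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We always have $c(T\uplus M)=O(k)$, so the failure of $\mathcal G$ affects the expectation by $o(1)$. By Lemma~\ref{lem:graphtour}, the final tour has expected cost at least $n+\E{|J|}-O(\sqrt k)$. For $\Theta_k$ we have $n=108k+O(1)$, and Lemma~\ref{lem:graphcost} gives a ratio of at least $\frac{150}{108}-o(1)=\frac{25}{18}-o(1)$. For $\Theta'_k$ we have $n=76k+O(1)$, and the ratio is at least $\frac{106}{76}-o(1)=\frac{53}{38}-o(1)$.
\end{proof}

\section{Conclusion}

The ratio of the max entropy algorithm on half-integral cycle cut instances is $\frac{10}7$, and no better choice of LP optimum, matching, or shortcutting can lower it. We have not determined the ratio on general instances, which lies between $\frac{10}7$ and $\frac32-10^{-34}$. By \cite{JKW26}, a worse example would need an LP solution that is not half-integral or that violates the cycle cut condition. Is $\frac{10}7$ the answer in general?

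We also do not know whether our bounds for graph TSP are tight, or whether they can be made independent of tie-breaking. Both remain below $\frac75$. Passing that value would show that max entropy is worse on graph TSP than the algorithm of Seb\H{o} and Vygen \cite{SV14}.

\begin{thebibliography}{AGMOS17}
\small
\bibitem[AGMOS17]{AGMOS17} A.~Asadpour, M.~X. Goemans, A.~M\k{a}dry, S.~Oveis Gharan, and A.~Saberi. An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem. \emph{Operations Research} 65:1043--1061, 2017.
\bibitem[BS21]{BS21} S.~Boyd and A.~Seb\H{o}. The salesman's improved tours for fundamental classes. \emph{Mathematical Programming} 186:289--307, 2021.
\bibitem[Chr76]{Chr76} N.~Christofides. Worst case analysis of a new heuristic for the traveling salesman problem. Report 388, GSIA, Carnegie-Mellon University, 1976.
\bibitem[CN78]{CN78} G.~Cornu\'ejols and G.~L. Nemhauser. Tight bounds for Christofides' traveling salesman heuristic. \emph{Mathematical Programming} 14:116--121, 1978.
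\bibitem[EJ73]{EJ73} J.~Edmonds and E.~L. Johnson. Matching, Euler tours and the Chinese postman. \emph{Mathematical Programming} 5:88--124, 1973.
\bibitem[GKL24]{GKL24} L.~Gurvits, N.~Klein, and J.~Leake. From trees to polynomials and back again: new capacity bounds with applications to TSP. \emph{ICALP}, 79:1--79:20, 2024.
\bibitem[JKW23]{JKW23} B.~Jin, N.~Klein, and D.~P. Williamson. A lower bound for the max entropy algorithm for TSP. arXiv:2311.01950, 2023.
\bibitem[JKW26]{JKW26} B.~Jin, N.~Klein, and D.~P. Williamson. Maximum entropy is a 10/7-approximation algorithm for the TSP on half-integral cycle cut instances. arXiv:2607.01536, 2026.
\bibitem[KKO21]{KKO21} A.~R. Karlin, N.~Klein, and S.~Oveis Gharan. A (slightly) improved approximation algorithm for metric TSP. \emph{STOC}, 32--45, 2021.
\bibitem[KKO22]{KKO22} A.~R. Karlin, N.~Klein, and S.~Oveis Gharan. A (slightly) improved bound on the integrality gap of the subtour LP for TSP. \emph{FOCS}, 832--843, 2022.
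\bibitem[Kot68]{Kot68} A.~Kotzig. Moves without forbidden transitions in a graph. \emph{Matematick\'y \v{c}asopis} 18:76--80, 1968.
\bibitem[KT25]{KT25} N.~Klein and M.~Taziki. Dual charging for half-integral TSP. \emph{APPROX/RANDOM}, 21:1--21:22, 2025.
\bibitem[OSS11]{OSS11} S.~Oveis Gharan, A.~Saberi, and M.~Singh. A randomized rounding approach to the traveling salesman problem. \emph{FOCS}, 550--559, 2011.
\bibitem[Ser78]{Ser78} A.~Serdyukov. On some extremal walks in graphs. \emph{Upravlyaemye Sistemy} 17:76--79, 1978.
\bibitem[SV14]{SV14} A.~Seb\H{o} and J.~Vygen. Shorter tours by nicer ears. \emph{Combinatorica} 34:597--629, 2014.
\bibitem[Wol80]{Wol80} L.~A. Wolsey. Heuristic analysis, linear programming and branch and bound. \emph{Mathematical Programming Study} 13:121--134, 1980.
\end{thebibliography}

\appendix
\section{The LP Solutions and Their Tree Distributions}\label{app}

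Regard each 1-edge as two parallel half-edges. A half-integral LP solution is then a 4-regular, 4-edge-connected multigraph. To \emph{split} a vertex $v$ is to replace it by two vertices $v',v''$, give each of them two of the four edges at $v$, and join them by a new \emph{pair} of parallel edges. The \emph{set} of this split consists of the vertices of the final graph that descend from $v$.

The second part of the next lemma is the factorization over tight sets from \cite{JKW23}, in the form we need.

\begin{lemma}\label{lem:split}
Let $x$ be obtained from a doubled cycle on at least two vertices by one or more splits. Then $x$ is a half-integral cycle cut point. Call a split \emph{free} if its set does not contain both ends of $e^+$. Then $T$ is regular on the pairs created by free splits.
\end{lemma}
\begin{proof}
A doubled cycle is 4-edge-connected. Its tight sets are intervals, so it satisfies the cycle cut condition. We show that a split preserves both properties. Write $D=\{v',v''\}$ and $d(S)=|\delta(S)|$, so that $d(D)=4$.

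A cut that does not separate $D$ is a cut of the old graph. If $v'\in S$ and $v''\notin S$, then either $S=V\setminus\{v''\}$ or $d(S)\ge d(S\cup\{v''\})\ge4$. So the new graph is 4-edge-connected.

Now let $S$ be tight with $|S|\ge2$. If $S$ does not separate $D$, then either $S=D$ or $S$ inherits a partition from the old graph. If $S\cap D=\{v'\}$, then $d(S\setminus D)+d(D\setminus S)\le d(S)+d(D)=8$. Hence $S\setminus D$ is tight, and together with $\{v'\}$ it partitions $S$.

For the second statement, let $S$ be the set of a free split, and let $A,B$ be the sets of descendants of $v',v''$. For each $U\in\{S,A,B\}$, the edges inside $U$ have total value $|U|-1$ and do not include $e^+$. A tree has at most $|U|-1$ edges inside $U$, so the sampled tree always has exactly that many. It therefore contains exactly one edge of the pair between $A$ and $B$.

The edges inside $S$ are exactly the pairs created by splitting $v$ and its descendants, and all these splits are free. By induction, any choice of one edge from each of these pairs is a spanning tree of $S$. So if we resample all pairs of free splits uniformly and independently, we again obtain a distribution on spanning trees with the same marginals. By subadditivity, its entropy is no smaller. Since entropy is strictly concave, the maximizer is unique, and the two distributions coincide.
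\end{proof}

\begin{proof}[Proof of Propositions~\ref{prop:ring}, \ref{prop:cluster} and \ref{prop:theta}]
We build each graph by splits that create the pairs named in its definition. Note that repeated splits can turn a vertex into a doubled path of any length, with two of the old edges at each end. In particular, they can subdivide a 1-edge.

\emph{Ladders and cables.} Take a vertex with two 1-edges, and turn it into a doubled path with one vertex for each terminal and one for each square. This creates the pairs $P_i$ with $i$ even. Split the vertex of each square into two, standing for $\{r_i,b_{i+1}\}$ and $\{b_i,r_{i+1}\}$, each with one edge to the left and one to the right. This creates $P_i$ for $i$ odd. Then split these two vertices so as to separate red edges from blue edges, which creates the diagonals. Pinched chains are built in the same way. For a cable of level at least $2$, subdivide each diagonal and recurse on the new vertex.

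Starting from a doubled $m$-cycle, this gives $G_{h,m}$. At most one cable of level $h$ contains both ends of $e^+$, and all splits inside the others are free. Proposition~\ref{prop:ring} now follows from Lemma~\ref{lem:split}.

\emph{Clusters.} Turn $v$ into a doubled path on three vertices, standing for $\{p_1,p_2\}$, $Q_v$ and $g_0$. Split the first into $p_1$ and $p_2$. Split the second into two vertices, the $i$th adjacent to $p_i$ and $g_0$, and turn the $i$th into the doubled path $q_i,f_i,g_i$. These splits are free unless $C_v$ contains both ends of $e^+$. This proves Proposition~\ref{prop:cluster}.

\emph{Theta graphs.} Start with a doubled cycle on two vertices, and turn one of them into the third chain. Turn the other into a doubled path on three vertices with ends $u_3$ and $v_3$. Split its middle vertex into two, each adjacent to both ends, and turn the $j$th of these into a doubled path $u_j,z_j,v_j$. Finally, turn $z_j$ into the $j$th chain. The edge $e^+$ belongs to the initial cycle, so all splits are free.

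It remains to show that $x$ is an extreme point for $\Theta_k$. Suppose that $x$ is the midpoint of two feasible points, and let $x'$ be one of them. Every constraint that is tight at $x$ is tight at $x'$. By Claim~\ref{claim:pin}, $x'$ equals $\frac12$ on the half-edges of each cluster and on the pair $P_0$ of each chain. The degree constraints carry this value along the red and blue paths, and they also force it on the two triangles. So $x'=x$.
\end{proof}

\end{document}
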